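\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Var}{\mathbb{V}}
\newcommand{\ceq}{\coloneqq}
\newcommand{\indic}[1]{\mathbf{1}_{#1}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\convprob}{\overset{P}{\longrightarrow}}
\newcommand{\rsquig}{\rightsquigarrow}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\hatth}{\hat\theta}
\newcommand{\taut}{\tau_{\mathrm{t}}}
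\newcommand{\sumn}[1]{\sum_{#1\in[n]}}

\title{An Elementary Proof of the Asymptotic Normality\\ of Caliper Matching Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caliper matching compares each unit with all units of the other treatment group that have a nearby propensity score. Kormos, Van der Pas and Van der Vaart derive normal limits for the resulting estimators of average treatment effects from empirical process theory, the theory of spacings and a martingale central limit theorem. We give a short proof that needs none of these. A counting inequality reduces the analysis of the matching weights to binomial expectations, and the estimators become sample means up to negligible terms. The proof covers both estimands, known and estimated scores, and deterministic and data-dependent calipers, under weaker moment conditions. It also reveals that the original statement for the caliper $s\log n/n$ can fail when $s$ is small. We determine exactly when it holds.
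\end{abstract}

\section{Introduction}

Caliper matching estimates the effect of a binary treatment from observational data. It imputes the missing potential outcome of a unit by averaging over the units of the other group whose propensity score \citep{rr83} lies within a prescribed distance, the \emph{caliper} \citep{cr73}. \citet{kpv}, henceforth KPV, propose two calipers for a sample of size $n$: a data-dependent one, which they recommend, and $s\log n/n$ for a constant $s>0$. Their main result, stated as Theorems 1--4, is that the estimators of the Average Treatment Effect (ATE) and of the Average Treatment Effect on the Treated (ATT) are asymptotically normal with explicit variances. The score is either known or fitted parametrically on an independent sample.

We contribute a short and self-contained proof of this result, and one correction. For the data-dependent caliper we obtain all four theorems of KPV in full. For the caliper $s\log n/n$ they cannot be proved as stated, since for every $s$ there is a model that meets all the assumptions and violates the conclusion (Example~\ref{ex:fail}). The cause is the bias from discarding unmatched units. We prove the four theorems for $s$ above an explicit and sharp threshold, and for every $s>0$ once the bias is removed. A separate calculation of the bias then gives a necessary and sufficient condition, so every case in which the original conclusion holds is covered.

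The decomposition of a matching estimator that both we and KPV start from is due to \citet{ai06}. It leaves one difficulty, the behaviour of the total weight $w_i$ that unit $i$ receives as a match for others. \citet{ldh23} show that the weights of nearest neighbour matching estimate a density ratio when the number of neighbours diverges. \citet{lh22} turn mean square convergence of the weights into a hypothesis of a general limit theorem for regression-adjusted imputation, and verify it for several smoothers, including kernel matching. Our Lemma~\ref{lem:linear} follows their reduction. What we add is an elementary proof of the convergence, valid for a random caliper of order $\log n/n$ and a score that changes with $n$. In related work, \citet{ai16} and \citet{hh23} treat nearest neighbour matching on an estimated score. \citet{msm25} state a central limit theorem for a class of ATT estimators that includes radius matching; it is normalised by a random variance that depends on the weights.

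KPV control $w_i$ by approximating all match counts simultaneously, using empirical process inequalities of \citet{alexander} and \citet{vw96}. They then bound higher moments of the weights, with the help of moments of ordered spacings, in order to apply conditional Lindeberg--Feller and martingale limit theorems. We need the counts to be accurate only on average. Matching is symmetric, so a unit with $M$ matches enters exactly $M$ of the weights. By the Cauchy--Schwarz inequality, the total squared error of the weights is therefore controlled by a chi-square statistic of the counts. The mean of this statistic involves only $\E M$ and $\E(M+1)^{-1}$ for a binomial $M$. The latter expectation is classical \citep{cs72} and is a standard tool in nonparametric regression \citep[Lemma 4.1]{gkkw}. A random caliper is handled by monotonicity, as in the proof of the Glivenko--Cantelli theorem.

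The only central limit theorem we use is the one for independent and identically distributed (i.i.d.) variables. As a result, we can drop three conditions of KPV: bounded conditional fourth moments, a lower bound on the conditional variances, and their Lipschitz continuity.

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:asymp} states the results, and Section~\ref{sec:concl} concludes. All proofs are in Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Framework}

We largely keep the notation of KPV. A unit has covariates $X$, treatment $D\in\{0,1\}$, potential outcomes $Y^0,Y^1$ and observed outcome $Y=Y^D$. The data $(Y_i,D_i,X_i)$, $i\in[n]\ceq\{1,\ldots,n\}$, are i.i.d.\ copies of $(Y,D,X)$. Let $p_d\ceq\bbP(D=d)$, let $N_d$ be the number of units with $D_i=d$, and let $\pi(x)\ceq\bbP(D=1\mid X=x)$ be the propensity score. The estimands are
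\[
\tau\ceq\E[Y^1-Y^0],\qquad \taut\ceq\E[Y^1-Y^0\mid D=1].
\]
Conditions that involve $d$ are imposed for both $d=0$ and $d=1$.

\begin{assumption}[Unconfoundedness]\label{ass:ucf}
$Y^d\indep D\mid X$.
\end{assumption}

\begin{assumption}[Propensity Score Distribution]\label{ass:dist}
Given $D=d$, the score $\pi(X)$ has a density $f_d$. The two densities have a common support $[\underline p,\bar p]\subset(0,1)$, on which they are continuous and strictly positive.
\end{assumption}

\subsection{Caliper Matching Estimator}

We define the estimators for an arbitrary \emph{score} $S$, that is, a real function of $X$. For a caliper $\delta>0$, the match set, the number of matches and the weight of unit $i$ are
\[
\calJ(i)\ceq\{j\in[n]:D_j\ne D_i,\ |S_j-S_i|\le\delta\},\qquad
M_i\ceq|\calJ(i)|,\qquad w_i\ceq\sum_{j\in\calJ(i)}\frac1{M_j}.
\]
Note that $j\in\calJ(i)$ exactly when $i\in\calJ(j)$. To treat the two estimands together, put $a(d)\ceq1$ for ATE and $a(d)\ceq d$ for ATT, and write $A\ceq a(D)$. The estimator is
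\begin{equation}\label{eq:estimator}
\hat t\ceq\frac{1}{\sumn{i}A_i}\sum_{i:M_i>0}A_i(2D_i-1)\Big(Y_i-\frac1{M_i}\sum_{j\in\calJ(i)}Y_j\Big).
\end{equation}
For $S=\pi(X)$ it is denoted by $\hat\tau_\pi$ (ATE) or $\hat\tau_{\mathrm t,\pi}$ (ATT). For an estimated score $S=\pi(X,\hatth)$ it is denoted by $\hat\tau_{\hat\pi}$ or $\hat\tau_{\mathrm t,\hat\pi}$. We ignore the event $N_0N_1=0$, whose probability tends to zero.

For a given score, let $\mu^d(p)$ and $\sigma_d^2(p)$ be the mean and variance of $Y$ given $D=d$ and $S=p$. Put $\tau(p)\ceq\mu^1(p)-\mu^0(p)$ and $\varepsilon\ceq Y-\mu^D(S)$. The part of the treatment effect that \eqref{eq:estimator} loses by discarding unmatched units is
\begin{equation}\label{eq:U}
U\ceq\frac{1}{\sumn{i}A_i}\sum_{i:M_i=0}A_i\tau(S_i).
\end{equation}

\section{Asymptotics}\label{sec:asymp}

We first state the convergence of the weights (Section~\ref{sec:caliper}). The limit theorems for known and estimated scores follow from it (Sections~\ref{sec:known} and~\ref{sec:estimated}). Section~\ref{sec:unmatched} deals with small deterministic calipers and is not needed for what precedes it.

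\subsection{Caliper Choice}\label{sec:caliper}

Let $\Delta_n\ceq\max_{i\in[n]}\min_{j:D_j\ne D_i}|S_i-S_j|$ be the smallest caliper that leaves no unit unmatched. The deterministic and the data-dependent calipers of KPV are, respectively,
\begin{equation}\label{eq:caliper}
\delta_n\ceq s\frac{\log n}{n}\quad(s>0\text{ fixed})\qquad\text{and}\qquad
\delta_n\ceq\Delta_n\vee\frac{\log N_0}{N_0+1}\vee\frac{\log N_1}{N_1+1}.
\end{equation}

We let the nonrandom function that defines the score depend on $n$. Call the score \emph{regular} if the measures $\bbP(S\in\cdot\,,D=d)$ have densities $g_d$ that vanish outside a common compact interval $I$ and satisfy
\begin{equation}\label{eq:regular}
c\le g_d(p)\le C,\qquad |g_d(p)-g_d(p')|\le\omega(|p-p'|)\qquad\text{for }p,p'\in I.
\end{equation}
Here $0<c\le C<\infty$, the function $\omega$ is nondecreasing with $\omega(0+)=0$, and $c,C,\omega$ do not depend on $n$. Under Assumption~\ref{ass:dist}, $\pi(X)$ is regular with $g_d=p_df_d$. Define the odds
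\[
r\ceq g_{1-D}(S)/g_D(S).
\]

\begin{proposition}[Convergence of the Weights]\label{prop:weights}
For a regular score and either caliper in \eqref{eq:caliper}, we have $\delta_n=O_P(\log n/n)$ and
\[
\frac1n\sumn{i}(w_i-r_i)^2\convprob0.
\]
\end{proposition}

\subsection{Known Propensity Score}\label{sec:known}

In this subsection $S=\pi(X)$.

\begin{assumption}[Conditional Moments]\label{ass:moments}
On $[\underline p,\bar p]$, the function $\mu^d$ is Lipschitz and $\sigma_d^2$ is bounded.
\end{assumption}

Assumptions~\ref{ass:ucf}--\ref{ass:moments} are implied by Assumptions 1, 2, 4 and 5 of KPV, under which their Theorems 1 and 2 are stated. The limiting variances are
\begin{align*}
V&\ceq\E\Big[(\tau(S)-\tau)^2+\frac{\sigma_0^2(S)}{1-S}+\frac{\sigma_1^2(S)}{S}\Big],\\
V_{\mathrm t}&\ceq\frac1{p_1^2}\E\Big[S(\tau(S)-\taut)^2+\frac{S^2\sigma_0^2(S)}{1-S}+S\sigma_1^2(S)\Big].
\end{align*}
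The chance of finding a match is governed by $\lambda_d\ceq p_d\min_{p\in[\underline p,\bar p]}f_d(p)$. Put
\[
\lambda\ceq\lambda_0\wedge\lambda_1\ \text{ for ATE},\qquad \lambda\ceq\lambda_0\ \text{ for ATT}.
\]

\begin{theorem}[Asymptotic Normality for Known Propensity Score]\label{thm:known}
Let Assumptions~\ref{ass:ucf}--\ref{ass:moments} hold, and let $\delta_n$ be one of the calipers in \eqref{eq:caliper}.
\begin{enumerate}
\item[(i)] For the data-dependent caliper, and for the deterministic caliper with $4s\lambda>1$,
\[
\sqrt n(\hat\tau_\pi-\tau)\rsquig\calN(0,V),\qquad
\sqrt n(\hat\tau_{\mathrm t,\pi}-\taut)\rsquig\calN(0,V_{\mathrm t}).
\]
\item[(ii)] For every $s>0$, the same limits hold after $U$ is added to the estimator.
\end{enumerate}
\end{theorem}

\subsection{Estimated Propensity Score}\label{sec:estimated}

Let $B\subset\mathbb R^K$ be a closed ball of small positive radius centred at $\theta_0$, and write $S_\theta\ceq\pi(X,\theta)$ for the score in a parametric model.

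\begin{assumption}[Parametric Propensity Score]\label{ass:param}
We have $\pi(x)=\pi(x,\theta_0)$. The map $\theta\mapsto\pi(x,\theta)$ is differentiable on $B$, with gradient bounded in norm by a constant $L$ for all $x$ and $\theta\in B$.
\end{assumption}

\begin{assumption}[Local Regularity]\label{ass:local}
For $\theta\in B$, the score $S_\theta$ has a density $f_{d,\theta}$ given $D=d$, whose support is a compact interval $I_\theta\subset(0,1)$ that does not depend on $d$. On $\calS\ceq\{(\theta,p):\theta\in B,\ p\in I_\theta\}$,
(i) $f_{d,\theta}(p)$ is strictly positive and continuously differentiable;
(ii) $\mu^d(\theta,p)\ceq\E[Y\mid D=d,S_\theta=p]$ is continuously differentiable;
(iii) $\Var[Y\mid D=d,S_\theta=p]$ is bounded.
\end{assumption}

\begin{assumption}[Estimator of the Parameter]\label{ass:theta}
The estimator $\hatth$ is independent of $(Y_i,D_i,X_i)_{i\in[n]}$, and $\sqrt n(\hatth-\theta_0)\rsquig\calN(0,V_{\theta_0})$.
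\end{assumption}

These conditions are implied by Assumptions 3 and 6--9 of KPV, which together with unconfoundedness are the hypotheses of their Theorems 3 and 4. At $\theta=\theta_0$ they give our Assumptions~\ref{ass:dist} and~\ref{ass:moments}. Let $\Lambda^d(\theta,x)$ be the gradient of $\theta\mapsto\mu^d(\theta,\pi(x,\theta))$, and put
\[
q_d\ceq\E\Lambda^d(\theta_0,X),\qquad q_{\mathrm t,d}\ceq\E[D\Lambda^d(\theta_0,X)].
\]
In the next theorem, $\delta_n$ and $U$ are those of the score $S_\theta$, evaluated at $\theta=\hatth$. The constants $V$, $V_{\mathrm t}$ and $\lambda$ remain those of the true score.

\begin{theorem}[Asymptotic Normality for Estimated Propensity Score]\label{thm:estimated}
Let Assumptions~\ref{ass:ucf} and~\ref{ass:param}--\ref{ass:theta} hold, and let $\delta_n$ be one of the calipers in \eqref{eq:caliper}.
\begin{enumerate}
\item[(i)] For the data-dependent caliper, and for the deterministic caliper with $4s\lambda>1$,
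\begin{align*}
\sqrt n(\hat\tau_{\hat\pi}-\tau)&\rsquig\calN\big(0,\,V+(q_1-q_0)^\intercal V_{\theta_0}(q_1-q_0)\big),\\
\sqrt n(\hat\tau_{\mathrm t,\hat\pi}-\taut)&\rsquig\calN\big(0,\,V_{\mathrm t}+p_1^{-2}(q_{\mathrm t,1}-q_{\mathrm t,0})^\intercal V_{\theta_0}(q_{\mathrm t,1}-q_{\mathrm t,0})\big).
\end{align*}
\item[(ii)] For every $s>0$, the same limits hold after $U$ is added to the estimator.
\end{enumerate}
\end{theorem}

\begin{remark}[Definition of $q_d$]
KPV define $q_d$ as the probability limit of $n^{-1}\sum_i\Lambda^d(\hatth,X_i)$, whose existence they deduce from continuity of $\Lambda^d$ in $\theta$. Under that continuity the definitions agree. Indeed, $\Lambda^d$ is bounded, so given $\hatth$ the average has variance $O(1/n)$, and its mean tends to $\E\Lambda^d(\theta_0,X)$ by dominated convergence. The same applies to $q_{\mathrm t,d}$.
\end{remark}

\subsection{Unmatched Units}\label{sec:unmatched}

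It remains to decide when $U$ may be left out for $4s\lambda\le1$. With matches formed on the true propensity score, define the nonrandom sequence
\[
b_n\ceq\E\big[A_1\tau(\pi(X_1))\indic{M_1=0}\big]/\E A.
\]

\begin{proposition}[Bias from Unmatched Units]\label{prop:bias}
Let $\delta_n=s\log n/n$ with any $s>0$. Under the assumptions of either theorem, $\sqrt n(U-b_n)\convprob0$. Consequently, each limit displayed in part (i) of that theorem holds if and only if the corresponding $b_n$ is $o(n^{-1/2})$. If $4s\lambda<1$ and $\tau(p)>0$ on $[\underline p,\bar p]$, then $\sqrt n\,b_n\to\infty$.
\end{proposition}

\begin{example}[Failure of a Deterministic Caliper]\label{ex:fail}
Let $X$ be uniform on $[v,1-v]$ with $0<v<1/2$. Let $\pi(x)=x$ and $Y^d=d+\nu$, where $\nu$ is standard normal and independent of $(D,X)$. All hypotheses of Theorems 1 and 2 of KPV hold, and we have $\tau(p)=1$ and $\lambda_0=\lambda_1=v/(1-2v)$. For any given $s$, a small enough $v$ makes $4s\lambda<1$; for $s=1$, take $v=1/10$. By Theorem~\ref{thm:known}(ii) and Proposition~\ref{prop:bias}, both $\sqrt n(\hat\tau_\pi-\tau)$ and $\sqrt n(\hat\tau_{\mathrm t,\pi}-\taut)$ then tend to $-\infty$ in probability. The same happens in the setting of their Theorems 3 and 4, with $\pi(x,\theta)=\theta x$, $\theta_0=1$, and $\hatth$ the ratio of the means of $D$ and $X$ in an independent sample of size $n$.
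\end{example}

In this example $\sqrt n\,U\to\infty$ in probability, so some unit is unmatched with probability tending to one. This locates the error in the version of KPV that we cite. Their Lemma 1(i) and Proposition 2, which concern all match counts simultaneously, would imply that every unit is matched.

\section{Conclusion}\label{sec:concl}

The asymptotic normality of caliper matching rests on the mean square convergence of its weights, and this follows from the symmetry of matching and from binomial expectations. One argument serves both estimands, both calipers, and known as well as estimated scores. The data-dependent caliper recommended by KPV is always valid under the assumptions. The validity of $s\log n/n$ depends on how $s$ compares with a feature of the score distribution that is usually unknown, which is a further reason to follow their recommendation.

\appendix
\section{Proofs}\label{app:proofs}

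We prove the results in the order stated, and then the supporting Lemma~\ref{lem:linear}, which uses only Proposition~\ref{prop:weights}. The symbol $\lesssim$ denotes an inequality up to a constant that depends on neither $n$, $\delta$ nor $\theta$. Throughout, $n$ is large.

Consider a regular score and a nonrandom caliper $\delta\le1/(2C)$. The length of $I$ is at least $1/(2C)$, because $g_0+g_1$ integrates to one. Hence, given $(D_i,S_i)$,
\begin{equation}\label{eq:binomial}
M_i\sim\text{Binomial}(n-1,\kappa_i),\qquad
\kappa_i\ceq\int_{S_i-\delta}^{S_i+\delta}g_{1-D_i}(p)\,\mathrm dp\in[c\delta,2C\delta].
\end{equation}
Call unit $i$ \emph{interior} if $[S_i-\delta,S_i+\delta]\subset I$. This fails with probability at most $4C\delta$. Finally, with $a$ and $A$ as in \eqref{eq:estimator}, put
\begin{equation}\label{eq:psi}
t\ceq\frac{\E[A\tau(S)]}{\E A},\qquad
\psi\ceq\frac{A(\tau(S)-t)+(2D-1)\big(A+a(1-D)\,r\big)\varepsilon}{\E A}.
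\end{equation}
Since $\E[\varepsilon\mid D,S]=0$, the two terms of $\psi$ are centred and uncorrelated.

\begin{proof}[Proof of Proposition~\ref{prop:weights}]
\emph{Order of the Caliper.} Put $h\ceq\log n/n$. If $\Delta_n>2h/c$, then some unit is unmatched at caliper $2h/c$. By \eqref{eq:binomial}, this has probability at most $n(1-2h)^{n-1}\to0$. Moreover, $h^{-1}\log N_d/(N_d+1)\convprob1/p_d$. Thus $\delta_n/h$ and $h/\delta_n$ are $O_P(1)$ for both calipers. It therefore suffices to prove the convergence uniformly in $\delta\in[h/T,Th]$ for each fixed $T>1$.

\emph{A Counting Inequality.} This step is deterministic. Compare $M_i$ with its nominal value $m_i\ceq2n\delta g_{1-D_i}(S_i)\in[2cn\delta,2Cn\delta]$ through
\[
z_i\ceq\frac{M_i+1}{m_i},\qquad
\varphi(z)\ceq\frac{(z-1)^2}{z}=z+\frac1z-2,\qquad
Q(\delta)\ceq\frac1n\sumn{i}\varphi(z_i).
\]
Let $z^*\ceq\max_iz_i$ and $M^*\ceq\max_iM_i$, so that $M^*\lesssim n\delta z^*$. As $(M_i-m_i)^2\le2(M_i+1-m_i)^2+2$,
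\[
e_i\ceq\frac{(M_i-m_i)^2}{m_i(M_i+1)}\le2\varphi(z_i)+\frac2{m_i}.
\]
Split the error of the weight as
\[
w_i-r_i=\underbrace{\sum_{j\in\calJ(i)}\Big(\frac1{M_j}-\frac1{m_j}\Big)}_{\alpha_i}
+\underbrace{\sum_{j\in\calJ(i)}\Big(\frac1{m_j}-\frac{r_i}{m_i}\Big)}_{\beta_i}
+\underbrace{r_i\Big(\frac{M_i}{m_i}-1\Big)}_{\gamma_i}.
\]
Apply the Cauchy--Schwarz inequality to $\alpha_i$, and use that unit $j$ belongs to exactly $M_j$ match sets:
\[
\sumn{i}\alpha_i^2\le M^*\sum_{j:M_j>0}M_j\Big(\frac1{M_j}-\frac1{m_j}\Big)^2
\le M^*\sumn{j}\frac{2e_j}{m_j}\lesssim z^*\sumn{j}e_j.
\]
The second inequality holds because $1/M_j\le2/(M_j+1)$. For $j\in\calJ(i)$ we have $m_j=2n\delta g_{D_i}(S_j)$, while $m_i/r_i=2n\delta g_{D_i}(S_i)$. So \eqref{eq:regular} gives $|\beta_i|\lesssim M^*\omega(\delta)/(n\delta)\lesssim z^*\omega(\delta)$. Lastly, $\gamma_i^2=r_i^2z_ie_i\lesssim z^*e_i$. Altogether,
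\begin{equation}\label{eq:counting}
\frac1n\sumn{i}(w_i-r_i)^2\lesssim z^*\Big(Q(\delta)+\frac1{n\delta}\Big)+\big(z^*\omega(\delta)\big)^2.
\end{equation}
It remains to show that $z^*=O_P(1)$ and $Q(\delta)=o_P(1)$, uniformly in $\delta\in[h/T,Th]$.

\emph{Bounding $z^*$.} The counts are largest at $\delta=Th$. There, $\E2^{M_1}=\E(1+\kappa_1)^{n-1}\le n^{2CT}$ by \eqref{eq:binomial}. Hence $\bbP(M^*\ge k\log n)\le n^{1+2CT-k\log2}$, which tends to zero for a large constant $k$. Since $m_i\ge(2c/T)\log n$ on the whole range, $\sup_\delta z^*=O_P(1)$.

\emph{Bounding $Q$ at One Caliper.} Let $\delta$ be a fixed multiple of $h$, and put $\rho\ceq n\kappa_1/m_1$. From \eqref{eq:binomial} and the identity $\frac1{k+1}\binom{n-1}{k}=\frac1n\binom n{k+1}$,
\[
\E[z_1\mid D_1,S_1]\le\rho+\frac1{m_1},\qquad
\E[z_1^{-1}\mid D_1,S_1]=m_1\frac{1-(1-\kappa_1)^n}{n\kappa_1}\le\frac1\rho.
\]
We always have $c/(2C)\le\rho\le C/c$, and $|\rho-1|\le\omega(\delta)/c$ if unit $1$ is interior. Therefore
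\[
\E Q(\delta)\le\E\varphi(\rho)+\frac1{2cn\delta}\lesssim\omega(\delta)^2+\delta+\frac1{n\delta}\to0.
\]
As $Q\ge0$, it follows that $Q(\delta)\convprob0$.

\emph{Bounding $Q$ Uniformly.} Fix $\eta>0$ and let $\delta'\le\delta\le\delta''\ceq(1+\eta)\delta'$. Since $M_i$ is nondecreasing in $\delta$ and $m_i$ is proportional to $\delta$,
\[
z_i(\delta')/(1+\eta)\le z_i(\delta)\le(1+\eta)z_i(\delta'').
\]
The convex function $\varphi\ge0$ is largest at an endpoint of this interval, and $\varphi((1+\eta)^{\pm1}z)\le(1+\eta)\varphi(z)+2\eta$. Hence
\[
Q(\delta)\le2\eta+(1+\eta)\big(Q(\delta')+Q(\delta'')\big).
\]
A fixed number of such intervals $[\delta',\delta'']$, with endpoints of the form $(1+\eta)^kh/T$, cover $[h/T,Th]$. Thus $\sup_\delta Q(\delta)\le2\eta+o_P(1)$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:known}]
Lemma~\ref{lem:linear} applies to $S=\pi(X)$, and $\psi$ does not depend on $n$. By the central limit theorem, $\sqrt n(\hat t+U-t)\rsquig\calN(0,\E\psi^2)$. In the cases listed in (i), the lemma also gives $\sqrt n\,U\convprob0$. It remains to identify $t$ and $\E\psi^2$.

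Assumption~\ref{ass:ucf} gives $\bbP(D=1\mid Y^d,S)=S$. Hence $Y^d\indep D\mid S$ and $\mu^d(S)=\E[Y^d\mid D,S]$, so $t=\tau$ for ATE and $t=\taut$ for ATT. It also follows that $r=(1-S)/S$ if $D=1$, and $r=S/(1-S)$ if $D=0$. Thus $A+a(1-D)r$ equals
\[
\frac DS+\frac{1-D}{1-S}\ \text{ for ATE},\qquad D+\frac{(1-D)S}{1-S}\ \text{ for ATT}.
\]
Squaring the two terms of $\psi$ and conditioning on $S$ gives $\E\psi^2=V$ and $\E\psi^2=V_{\mathrm t}$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimated}]
Write $\hat t(\theta)$, $U(\theta)$, $t(\theta)$ and $\psi(\theta)$ for the quantities of the score $S_\theta$.

\emph{Uniformity in $\theta$.} The endpoints of $I_\theta$ are the essential infimum and supremum of $S_\theta$. By Assumption~\ref{ass:param} they are $L$-Lipschitz in $\theta$, so $\calS$ is compact. By Assumption~\ref{ass:local}, Lemma~\ref{lem:linear} therefore applies to $S_{\theta_n}$ for every nonrandom sequence $\theta_n\to\theta_0$ in $B$. Compactness and continuity also give $\liminf_n\lambda(S_{\theta_n})\ge\lambda$, in the notation of that lemma.

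Almost surely, $S_\theta\in I_\theta$ for all $\theta$ in a countable dense subset of $B$, and then for all $\theta\in B$ by continuity. By the chain rule, $\theta\mapsto\mu^d(\theta,S_\theta)$ has the uniformly bounded gradient $\Lambda^d(\theta,X)$. Dominated convergence shows that $t(\theta)$ is differentiable at $\theta_0$, with gradient
\[
\dot t=q_1-q_0\ \text{ for ATE},\qquad \dot t=(q_{\mathrm t,1}-q_{\mathrm t,0})/p_1\ \text{ for ATT}.
\]
Furthermore, $\psi(\theta_n)\to\psi(\theta_0)$ almost surely, $|\psi(\theta)|\lesssim1+|Y|$, and $\E Y^2<\infty$. So the centred sum $n^{-1/2}\sum_i(\psi_i(\theta_n)-\psi_i(\theta_0))$ has variance $\E(\psi(\theta_n)-\psi(\theta_0))^2\to0$. By Lemma~\ref{lem:linear},
\[
R_n(\theta)\ceq\sqrt n\big(\hat t(\theta)+U(\theta)-t(\theta)\big)-\frac1{\sqrt n}\sumn{i}\psi_i(\theta_0)
\]
satisfies $R_n(\theta_n)\convprob0$ for every nonrandom $\theta_n\to\theta_0$.

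\emph{Substituting $\hatth$.} We use the usual sample-splitting argument. As $\hatth$ is independent of the sample, for every $\eta>0$,
\begin{equation}\label{eq:transfer}
\bbP(|R_n(\hatth)|>\eta)\le\bbP(\|\hatth-\theta_0\|>n^{-1/4})+\sup_{\|\theta-\theta_0\|\le n^{-1/4}}\bbP(|R_n(\theta)|>\eta)\to0.
\end{equation}
The differentiability of $t(\theta)$ now yields
\[
\sqrt n\big(\hat t(\hatth)+U(\hatth)-t(\theta_0)\big)=\frac1{\sqrt n}\sumn{i}\psi_i(\theta_0)+\dot t^{\,\intercal}\sqrt n(\hatth-\theta_0)+o_P(1).
\]
The two leading terms are independent and asymptotically normal, and $t(\theta_0)$ and $\E\psi(\theta_0)^2$ were identified in the preceding proof. This proves (ii). In the cases listed in (i), Lemma~\ref{lem:linear} gives $\sqrt n\,U(\theta_n)\convprob0$. So \eqref{eq:transfer} also holds with $\sqrt n\,U$ in place of $R_n$, which proves (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
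Write $\delta=s\log n/n$ and $\xi_n\ceq(1-c\delta)^{n-3}=O(n^{-cs})$.

\emph{Concentration of $U$.} Take any score as in Lemma~\ref{lem:linear}. Fix $d$ and put $W_i\ceq\tau(S_i)\indic{D_i=d,\,M_i=0}$, so that $\E W_1^2\lesssim\xi_n$. On the event $D_1=D_2=d$, let $\kappa_{12}$ be the integral of $g_{1-d}$ over the union of the intervals $[S_i-\delta,S_i+\delta]$, $i=1,2$. Put $u\ceq1-\kappa_{12}$ and $u'\ceq(1-\kappa_1)(1-\kappa_2)$. Then
\[
\operatorname{Cov}(W_1,W_2)=\E\big[\indic{D_1=D_2=d}\,\tau(S_1)\tau(S_2)\big(u^{n-2}-(u')^{n-1}\big)\big].
\]
Both $u$ and $u'$ lie in $[1-4C\delta,1-c\delta]$, so $|u^{n-2}-(u')^{n-1}|\lesssim(n|u-u'|+\delta)\xi_n$. If the two intervals are disjoint, then $|u-u'|=\kappa_1\kappa_2\lesssim\delta^2$. They overlap with probability $O(\delta)$, and then $|u-u'|\lesssim\delta$. Hence $|\operatorname{Cov}(W_1,W_2)|\lesssim(n\delta^2+\delta)\xi_n$ and
\[
\frac1n\Var\Big[\sumn{i}W_i\Big]\lesssim(1+n\delta)^2\xi_n\to0.
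\]
Let $b_n(S)\ceq\E[A_1\tau(S_1)(1-\kappa_1)^{n-1}]/\E A$. This tends to zero, and it equals $b_n$ for the true score. The sum $\sum_iA_i(\tau(S_i)\indic{M_i=0}-b_n(S))$ is centred and, by the last display, has variance $o(n)$. Dividing by $\sum_iA_i$ gives $\sqrt n(U-b_n(S))\convprob0$, which is the first assertion for a known score.

\emph{Estimated Score.} Abbreviate $b_n(S_\theta)$ to $b_n(\theta)$. The argument in \eqref{eq:transfer} gives $\sqrt n(U(\hatth)-b_n(\hatth))\convprob0$. Let $\theta\in B$ and $\zeta\ceq\|\theta-\theta_0\|$. Outside an event of probability $O(\delta+\zeta)$, the score $S_{\theta_0}$ is farther than $\delta+2L\zeta$ from both endpoints of $I_{\theta_0}$. The unit is then interior for every parameter on the segment from $\theta_0$ to $\theta$. The mean-value theorem, applied to the integrand of
\[
\kappa(\theta)=p_{1-D}\int_{-\delta}^{\delta}f_{1-D,\theta}(S_\theta+y)\,\mathrm dy,
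\]
shows that in this case $|\kappa(\theta)-\kappa(\theta_0)|\lesssim\delta\zeta$. In all cases $\kappa(\theta)\ge c\delta$, and $\mu^d(\theta,S_\theta)$ is bounded and Lipschitz in $\theta$. It follows that
\[
|b_n(\theta)-b_n(\theta_0)|\lesssim\big((1+n\delta)\zeta+\delta\big)\xi_n.
\]
At $\theta=\hatth$ the right side is $o_P(n^{-1/2})$, so $\sqrt n(U(\hatth)-b_n)\convprob0$.

\emph{Consequences.} By part (ii) of the theorems, the estimation error multiplied by $\sqrt n$ has the stated normal limit after a shift by $\sqrt n\,b_n$. It has the same limit without the shift if and only if $\sqrt n\,b_n\to0$.

Finally, let $4s\lambda<1$, and choose $\lambda'>\lambda$ with $4s\lambda'<1$. There are a $d$ with $a(d)=1$ and an interval of positive length in $[\underline p,\bar p]$ on which $p_{1-d}f_{1-d}\le\lambda'$. With fixed positive probability, $D_1=d$ and $\pi(X_1)$ lies in the middle third of that interval, and then $\kappa_1\le2\lambda'\delta$. If the continuous function $\tau(\cdot)$ is positive, we obtain
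\[
\sqrt n\,b_n\gtrsim\sqrt n\,(1-2\lambda'\delta)^{n-1}=(1+o(1))\,n^{1/2-2s\lambda'}\to\infty.\qedhere
\]
\end{proof}

\begin{lemma}[Linear Expansion]\label{lem:linear}
Let $S$ be a regular score. Suppose that on $I$, uniformly in $n$, the $\mu^d$ are bounded and Lipschitz and the $\sigma_d^2$ are bounded. Then, for either caliper in \eqref{eq:caliper},
\[
\sqrt n(\hat t+U-t)=\frac1{\sqrt n}\sumn{i}\psi_i+o_P(1).
\]
For the data-dependent caliper, $U=0$. For the deterministic caliper, $\sqrt n\,U\convprob0$ if $4s\liminf_n\lambda(S)>1$, where $\lambda(S)\ceq\min\{g_{1-d}(p):p\in I,\ a(d)=1\}$.
\end{lemma}

\begin{proof}
Substitute $Y_j=\mu^{D_j}(S_j)+\varepsilon_j$ for every outcome in \eqref{eq:estimator}. For $j\in\calJ(i)$, replace $\mu^{D_j}(S_j)$ by $\mu^{1-D_i}(S_i)$, at a cost of $O(\delta_n)$. Collecting the coefficient of each $\varepsilon_i$ by the symmetry of matching gives
\[
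(\hat t+U-t)\sumn{i}A_i=\sumn{i}A_i(\tau(S_i)-t)+\sumn{i}(2D_i-1)\big(A_i\indic{M_i>0}+a(1-D_i)w_i\big)\varepsilon_i+O(n\delta_n).
\]
By Proposition~\ref{prop:weights}, the remainder is $O_P(\log n)$. The two sums on the right add up to $(\E A)\sum_i\psi_i+\sum_i\ell_i\varepsilon_i$, where
\[
\ell_i\ceq(2D_i-1)\big(a(1-D_i)(w_i-r_i)-A_i\indic{M_i=0}\big).
\]
If $M_i=0$, then $|w_i-r_i|=r_i\ge c/C$. Hence $|\ell_i|\lesssim|w_i-r_i|$ for every $i$. Given $(D_j,S_j)_{j\in[n]}$, the caliper and the $\ell_i$ are fixed, while the $\varepsilon_i$ are independent and centred with bounded variances. So, by Proposition~\ref{prop:weights},
\[
\E\Big[\Big(\frac1{\sqrt n}\sumn{i}\ell_i\varepsilon_i\Big)^2\,\Big|\,(D_j,S_j)_{j\in[n]}\Big]\lesssim\frac1n\sumn{i}(w_i-r_i)^2\convprob0.
\]
The conditional Chebyshev inequality and bounded convergence give $n^{-1/2}\sum_i\ell_i\varepsilon_i\convprob0$. The expansion follows, because $n^{-1}\sum_iA_i\convprob\E A$ and $n^{-1/2}\sum_i\psi_i$ is centred with bounded variance.

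The data-dependent caliper is at least $\Delta_n$, so it gives $U=0$. For the deterministic caliper, an interior unit with $A_i=1$ has $\kappa_i\ge2\lambda(S)\delta_n$. Therefore
\[
\frac1{\sqrt n}\,\E\Big|\sum_{i:M_i=0}A_i\tau(S_i)\Big|\lesssim\sqrt n\,\E\big[A_1(1-\kappa_1)^{n-1}\big]\le\sqrt n\big(n^{-2s\lambda(S)(n-1)/n}+4C\delta_n\big),
\]
which tends to zero if $4s\liminf_n\lambda(S)>1$.
\end{proof}

\end{document}
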